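\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{cor}[theorem]{\sc Corollary}
\newtheorem{remark}[theorem]{\sc Remark}

\def\PG{\mathrm{PG}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\kk{\Bbbk}
\def\cA{\mathcal{A}}
\def\la{\langle}
\def\ra{\rangle}
\def\hE{\widehat{E}}
\def\tE{\widetilde{E}}

\begin{document}

\title{Subgeometries with the same splash and subspaces with the same linear set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all pairs of $\F_q$-subspaces that define the same linear set in $\PG(r-1,q^n)$, for all $q$, $n$, $r$ and all ranks. Over the maximum field of linearity, two such subspaces differ by scalars and by three explicit operations, which we call switchings. A classification was previously available for rank $n$ on a projective line. The case $r=2$ describes all subgeometries with a given splash, and so completes the correspondence between splashes and linear sets. We also prove, for every $q$, that a linear set without points of weight one is linear over a larger field.

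A.M.S. CLASSIFICATION: 51E20
\end{abstract}

\section{Introduction and motivation}

Let $\pi_0\cong\PG(k-1,q)$ be a subgeometry of $\PG(k-1,q^n)$, and let $l_\infty$ be a line lying in no extended hyperplane of $\pi_0$. The points in which these hyperplanes meet $l_\infty$ form the {\it splash} $S(\pi_0,l_\infty)$. Lavrauw and Zanella \cite[Theorem 3.1]{LZ} proved that splashes are the same point sets as linear sets on a line, that is, the sets
\[
L_U=\{\la u\ra_{\F_{q^n}} : u\in U\setminus\{0\}\},
\]
where $U$ is an $\F_q$-subspace spanning $\F_{q^n}^2$. Their theorem does not say which subgeometries have the same splash. This amounts to finding all subspaces $W$ with $L_W=L_U$. We solve this problem, in projective spaces of any dimension.

Tangent splashes were treated in \cite[Section 5]{LZ}. Csajb\'ok and Zanella \cite{CZ} showed that a linear set of pseudoregulus type can arise from inequivalent subspaces, and Csajb\'ok, Marino and Polverino \cite{CMPo} settled rank $n$ in $\PG(1,q^n)$ for $n\le4$. The closest earlier work is that of Pepe \cite{Pe}, who treated rank $n$ in $\PG(1,q^n)$ for every $n$. She left maximum rank in higher dimension as an open problem, and we know of no classification in smaller rank. A related question, studied in \cite{JV}, is whether a linear set without points of weight one is linear over a larger field. Csajb\'ok, Marino and Pepe \cite{CMPe} proved this when $q\ge n$ or $n$ divides the rank, and these hypotheses are still in use in \cite{DDPZ}. We remove them.

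Section \ref{sec:prelim} introduces switchings and the variety attached to a subspace. In Section \ref{sec:equal} we state the classification (Theorem \ref{thm:main}) and prove that the variety depends only on the linear set. Section \ref{sec:pairs} studies configurations with the same variety, and Section \ref{sec:switch} finishes the proof of Theorem \ref{thm:main}. Section \ref{sec:splash} returns to splashes.

Several ideas come from earlier work. We use the cyclic representation of \cite{Lu}, and closely related varieties appear in \cite{CMPe,Pe}. The link with principal minors in maximum rank is used in \cite{Pe}. Our first switching is an analogue of the cut-transpose of \cite{CGGR}. Recovering linear projections from the variety they define is the reconstruction problem of computer vision, solved for general projections in \cite{HS,IMU}. The projections that occur here need not be general.

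\section{Preliminaries}\label{sec:prelim}

Throughout, $K=\F_{q^n}$, $V=K^r$ and $\theta_j=(q^j-1)/(q-1)$. For a nonzero $\F_q$-subspace $U$ of $V$, the {\it rank} is $\dim U$ and the {\it weight} of a point $P$ is $\dim_{\F_q}(U\cap P)$. The {\it maximum field of linearity} of $L_U$ is the largest $\F_{q^d}\subseteq K$ such that some $\F_{q^d}$-subspace defines $L_U$.

Let $\F_q\subsetneq F\subseteq K$ be a field, $m=[F:\F_q]$, and suppose that $A\subseteq U\subseteq B$, where $A,B$ are $F$-subspaces of $V$ and $\dim_F B/A=2$. Identify $B/A$ with $F^2$ in any $F$-linear way, and put $\bar U=U/A$. A {\it switching} over $\F_q$ replaces $U$ by the preimage in $B$ of one of the following subspaces $\bar U'$.
\begin{itemize}
\item[(S1)] Let $\F_q\subseteq F_0\subsetneq F$ be a field and $g=[F:F_0]$. Suppose $C\subsetneq\bar U\subsetneq D$, where $C,D$ are $F_0$-subspaces of $F^2$ of dimensions $g-1$ and $g+1$. Let $\perp$ refer to the form $\mathrm{Tr}_{F/F_0}(xy'-x'y)$. It pairs the two-dimensional spaces $D/C$ and $C^\perp/D^\perp$, so there is an $F_0$-isomorphism $\iota:D/C\to C^\perp/D^\perp$ with $\iota(y)\perp y$ for all $y$. Define $\bar U'/D^\perp=\iota(\bar U/C)$.
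\item[(S2)] $\bar U=\{(x,x^{q^s}):x\in F\}$ and $\bar U'=\{(x,x^{q^{s'}}):x\in F\}$, where $\gcd(ss',m)=1$.
\item[(S3)] $\bar U=\F_{q^a}\times\F_{q^b}$ and $\bar U'=\F_{q^b}\times\F_{q^a}$, where $m=ab$ and $\gcd(a,b)=1$.
\end{itemize}
For $F_0=\F_q$, (S1) simply says that $\dim\bar U=m$ and $\bar U'=\bar U^\perp$. This case and (S2) are the constructions of \cite{Pe}.

\begin{prop}\label{prop:switch}
A switching does not change $L_U$.
\end{prop}
\begin{proof}
It suffices to show that $\bar U$ and $\bar U'$ define the same set in $\PG(1,F)$. In (S1), $L_{\bar U}$ is the union of the sets $L_Z$, where $Z=C+F_0y$ and $y\in\bar U\setminus C$, and $L_{\bar U'}$ is the union of the sets $L_{Z^\perp}$. Since $\dim_{F_0}Z=g$ and $P^\perp=P$ for every point $P$, we have $L_Z=L_{Z^\perp}$. In (S2), both sets consist of the points $\la(1,y)\ra$ with $y$ of norm one. In (S3), use $\la(x,y)\ra=\la(1/y,1/x)\ra$ for $xy\neq0$.
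\end{proof}

Let $\kk$ be the algebraic closure of $\F_q$. {\it General} means outside a proper Zariski closed subset. A {\it configuration} on a finite set $N$ is a subspace $E$ of a finite-dimensional $\kk$-space $\bigoplus_{i\in N}V_i$ whose projections $u\mapsto u_i$ are all nonzero. For $S\subseteq N$ we write $E_S$ for the projection of $E$ to the indices in $S$, and $E^S$ for the space of vectors of $E$ supported in $S$. The linear forms on $E$ that factor through $E_S$ form the space $\cA_S\subseteq E^*$. Put $x_i=\la u_i\ra$ and $x_S=(x_i)_{i\in S}$. The {\it variety} $Y(E)$ is the closure of the image of $x_N:\PG(E)\dashrightarrow\prod\PG(V_i)$, and $\rho(S)=\dim Y(E_S)$.

The fibres of $x_S$ are linear. Hence, for general $u$, the tangent space of $Y(E)$ is the image $T_u$ of $E$ in $\bigoplus V_i/\la u_i\ra$, and $\rho(S)$ is the dimension of the projection of $T_u$ to $S$. If all $V_i$ have dimension two, $\rho$ is therefore the rank function of a matroid $M(E)$. We have $Y(E)=Y(E_S)\times Y(E_{N\setminus S})$ exactly when $\rho(S)+\rho(N\setminus S)=\rho(N)$. If this holds for no proper nonempty $S$, then $E$ is {\it connected}. A set $S$ is connected if $E_S$ is. The maximal connected sets, called {\it components}, partition $N$, and $Y(E)$ is the product of their varieties.

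\begin{lemma}\label{lem:bir}
If $E$ is connected, then $\PG(E)\dashrightarrow Y(E)$ is birational, so $\dim E=\rho(N)+1$.
\end{lemma}
\begin{proof}
Otherwise there is a non-scalar diagonal map $\delta(u)$, acting on each $V_i$ as a scalar that is rational in $u$, with $\delta(u)u\in E$. Differentiation gives $\delta(u)E\subseteq E+\bigoplus\la u_i\ra$. So $T_u$ is invariant under $\delta(u)$ and splits along its eigenspaces, which contradicts connectedness.
\end{proof}

Suppose that $E$ is connected and $Y(E)$ is a hypersurface. Then $\dim E=\sum(\dim V_i-1)$, and the determinant of $E\oplus\bigoplus\la v_i\ra\to\bigoplus V_i$ is a multilinear form in the $v_i$ that vanishes on $Y(E)$. It is nonzero, since for general $v_l$ ($l\ne i$) only a hyperplane of vectors $v_i$ gives a kernel. Thus it is the equation of $Y(E)$.

A {\it pair} $(E,E')$ consists of two connected configurations with the same variety $Y$. By Lemma \ref{lem:bir} there is a birational map $\varphi:\PG(E)\dashrightarrow\PG(E')$ with $\varphi(u)_i=\lambda_i(u)u_i$. The rational functions $\lambda_i$ are defined up to a common factor, and $\mu_{ij}=\lambda_i/\lambda_j$ is a function on $Y$. Through $\varphi$ we regard forms on $E'$ as functions on $E$, so that $\cA'_i=\lambda_i\cA_i$. Two indices $i,j$ are {\it tied} if $\mu_{ij}$ is constant. The pair is {\it trivial} if all indices are tied, that is, if $E'=\delta E$ for a diagonal map $\delta$.

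A {\it minor} is obtained by forgetting some indices and by replacing some $V_i$ with general subspaces through $u_i$, where $u$ is general. If the subspace is $\la u_i\ra$, we say that $x_i$ is {\it fixed}, and we drop $i$. In $M(E)$, forgetting is deletion and fixing is contraction. A connected minor of a pair is a pair, and its functions $\mu_{ij}$ are the restrictions of the original ones. If $Y$ is a hypersurface, so is the variety of a minor formed without forgetting, and this minor is connected as long as two indices remain.

\begin{lemma}\label{lem:tied}
Let $(E,E')$ be a pair with $|N|\ge2$.
\begin{itemize}
\item[(i)] If $\rho(S)=\rho(N)$ and the indices of $S$ are tied, then the pair is trivial.
\item[(ii)] If $Y$ is a hypersurface, then $\mu_{ij}$ is a function of $x_{N\setminus\{i,j\}}$. In particular, if $i,j$ lie in a circuit $C$ of $M(E)$, then $\mu_{ij}$ is a function of $x_{C\setminus\{i,j\}}$.
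\end{itemize}
\end{lemma}
\begin{proof}
(i) By Lemma \ref{lem:bir}, $E$ and $E'$ project injectively to $S$, so $\varphi$ is linear. The linear maps $u\mapsto u_i$ and $u\mapsto\varphi(u)_i$ have rank at least two and are pointwise proportional. Hence they are proportional.

(ii) Fix the other variables and restrict $x_i,x_j$ to general lines. The variety of this minor is a curve, so the minor is trivial by (i). Two general points of a general fibre of $x_{N\setminus\{i,j\}}$ lie on such a curve.
\end{proof}

For an $\F_q$-subspace $U$ of $V$, take $N=\Z/n\Z$ and $V_i=\kk^r$. Let $E(U)$ be the $\kk$-span of the vectors $(u,u^q,\ldots,u^{q^{n-1}})$, $u\in U$, and put $Y(U)=Y(E(U))$. The space $E(U)$ has dimension $\dim U$ and is invariant under $\sigma:(u_i)\mapsto(u_{i-1}^q)$. Let $H=d\Z/n\Z$. By Galois descent, $E(U)_H$ and $E(U)^H$ correspond, for the extension $K/\F_{q^d}$, to the $\F_{q^d}$-span of $U$ and to the largest $\F_{q^d}$-subspace of $U$. We call $U$ connected if $E(U)$ is.

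\begin{prop}\label{prop:comp}
Let $E(U)$ have $d$ components, and let $U^+$ be the $\F_{q^d}$-span of $U$. Then $U^+$ is connected over $\F_{q^d}$, $U$ has $\F_q$-codimension less than $d$ in $U^+$, and $L_U=L_{U^+}$.
\end{prop}
\begin{proof}
The components are permuted by $\sigma$, so they are the cosets of $d\Z/n\Z$. Hence $U^+$ is connected. If $m=\dim_{\F_{q^d}}U^+$, then $\dim U-1\ge\dim Y(U)=d(m-1)$. So the codimension is less than $d$, and $U$ meets every one-dimensional $\F_{q^d}$-subspace of $U^+$.
\end{proof}

We use three standard results on matroids, for which we refer to \cite{Ox}.
\begin{itemize}
\item[(M1)] (Tutte) A 3-connected matroid $M$ with at least four elements is a wheel or a whirl, or has an element $e$ such that $M\backslash e$ or $M/e$ is 3-connected.
\item[(M2)] (Cunningham and Edmonds) A connected matroid is uniquely a 2-sum, along a tree, of {\it nodes} that are circuits, cocircuits, or 3-connected matroids with at least four elements, such that no two circuits and no two cocircuits are adjacent. If there is more than one node, each has at least three elements. Each node is isomorphic to a minor, with every basepoint replaced by an element from the corresponding branch.
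\item[(M3)] (Whitney) Let $G$ be a graph with at least four edges and no isolated vertices whose cycle matroid is 3-connected. Then $G$ is simple and 3-connected, and every automorphism of its matroid comes from an automorphism of $G$.
\end{itemize}

\section{Equality of linear sets}\label{sec:equal}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $U,W$ be nonzero $\F_q$-subspaces of $V$, and let $\F_{q^d}$ be the maximum field of linearity of $L_U$. Let $U^+,W^+$ be the $\F_{q^d}$-spans of $U,W$. Then $L_U=L_W$ if and only if
\begin{itemize}
\item[(i)] $W$ has $\F_q$-codimension less than $d$ in $W^+$, and
\item[(ii)] $W^+$ is obtained from $U^+$ by finitely many multiplications by elements of $K^*$ and switchings over $\F_{q^d}$.
\end{itemize}
In particular, if $d=1$, then $L_U=L_W$ if and only if $W$ is obtained from $U$ by scalar multiplications and switchings.
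\end{theorem}

The proof is completed in Section \ref{sec:switch}. Its first step is to recover the variety from the finite set $L_U$.

\begin{theorem}\label{thm:variety}
If $L_U=L_W$, then $Y(U)=Y(W)$. Moreover, if $|L_U|>1$, then $|L_U|>q^t$, where $t=\dim Y(U)$.
\end{theorem}
\begin{proof}
Put $L=L_U=L_W$. If $|L|=1$, both varieties are the same point, so assume $|L|>1$.

{\bf A.} {\it Reduction to a line.} Choose coordinates $u^{(1)},\ldots,u^{(r)}$ such that $u^{(1)}$ is not zero on $U$. Let $K'$ be the extension of $K$ of degree $r+1$, and let $\beta_2,\ldots,\beta_r\in K'$ be independent over $K$. The map
\[
p:V\to K'^2,\qquad p(u)=\Bigl(u^{(1)},\sum_{s\ge2}\beta_su^{(s)}\Bigr),
\]
is $K$-linear and injective. So $L_{p(U)}=L_{p(W)}$, and this set has at most $|L|$ points. The affine coordinates of $Y(p(U))$ with index congruent to $i$ modulo $n$ are obtained from those of $x_i$ by a Moore matrix of rank $r-1$. Hence $Y(p(U))$ determines $Y(U)$ and has the same dimension.

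We may therefore assume that $r=2$, that both varieties have dimension at most $n-2$, and that $\la(0,1)\ra\notin L$. Identify $\la(1,x)\ra$ with $x$, and write $u_j=(a_j,b_j)$ and $x_j=b_j/a_j$.

{\bf B.} {\it Specialization.} Let $M=M(E(U))$. If $j$ lies in the closure of $\{0,\ldots,j-1\}$, then by $\sigma$ so do all later indices. So any $t$ consecutive indices form a basis.

Suppose that $U$ is connected. For a set $B$ of $t$ indices, let $u(x_B)$ be the cofactor vector solving the equations $b_j=x_ja_j$, $j\in B$. Its coordinates are multilinear in $x_B$. By Lemma \ref{lem:bir}, $B$ is a basis exactly when $u(x_B)_j\neq0$ for all $j$. Now a nonzero multilinear polynomial stays nonzero when some of its variables are replaced by distinct powers $\xi^{q^i}$ of an indeterminate $\xi$.

Consequently, for an interval $I=\{s,\ldots,s+\ell-1\}$ with $\ell\le t$, the equations $x_{s+i}=\xi^{q^i}$ ($0\le i<\ell$) cut out a configuration over $\kk(\xi)$ whose variety $Y_I(U)\subseteq Y(U)$ has matroid $M/I$. On $Y_I(U)$, every $x_j$ is a quotient of multilinear polynomials over $\kk(\xi)$ in the variables of any basis of $M/I$. If $U$ is not connected, we apply this to each component and take the product.

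{\bf C.} {\it Intervals of length $t$.} For $I=\{0,\ldots,t-1\}$, the variety $Y_I(U)$ is a point $(x_j(\xi))_j$. We claim that $x_j(\xi)=g_j/f_j$, with polynomials satisfying
\begin{equation}\label{eq:interp}
\deg f_j,\ \deg g_j\le\frac{|L|-1}{q},\qquad g_j(x)=x^{q^j}f_j(x)\quad\text{for all }x\in L.
\end{equation}

First let $U$ be connected, of rank $k=t+1$, with basis $(\alpha_s,\gamma_s)$, $1\le s\le k$. The coordinates of the cofactor vector $u(\xi)$ are, up to sign, the maximal minors of the matrix $\bigl((\xi\alpha_s-\gamma_s)^{q^i}\bigr)$, $0\le i\le k-2$. They have degree at most $\theta_{k-1}$.

Let $x\in L$ have weight $w=w(x)$, and choose the basis so that its first $w$ vectors lie on $x$. A minor omitting one of the first $w$ columns is divisible by $(\xi-x)^{\theta_{w-1}}$, and every other minor is divisible by $(\xi-x)^{\theta_w}$. Divide $u(\xi)$ by $\prod_{x\in L}(\xi-x)^{\theta_{w(x)-1}}$. Since $\sum\theta_{w(x)}=\theta_k$ and $\theta_w=q\theta_{w-1}+1$, the quotient has degree at most $(|L|-1)/q$. Its value at $x$ is a $\kk$-linear combination of the first $w$ basis vectors, on which $b_j=x^{q^j}a_j$. This proves (\ref{eq:interp}).

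If there are $d>1$ components, apply this to $U^+$ over $\F_{q^d}$. It gives (\ref{eq:interp}) for $d\mid j$, with degree bound $(|L|-1)/q^d$. The other indices follow from $x_{j+i}(\xi)=x_j(\xi)^{q^i}$, $0\le i<d$.

Let $f'_j,g'_j$ be the corresponding polynomials for $W$. Then $f_jg'_j-f'_jg_j$ vanishes on $L$ and has degree less than $|L|$, so it is zero. Thus $U$ and $W$ give the same functions $x_j(\xi)$. By B, $t$ is the least $j>0$ with $x_j(\xi)\ne\xi^{q^j}$, so $\dim Y(W)=t$. Hence $Y_I(U)=Y_I(W)$. Also, $x_{t-1}(\xi)=\xi^{q^{t-1}}$ and (\ref{eq:interp}) give $|L|>q^t$.

{\bf D.} {\it Shorter intervals.} We prove $Y_I(U)=Y_I(W)$ by descending induction on $\ell=|I|$. The case $\ell=0$ is the theorem. By $\sigma$ we may take $I=\{0,\ldots,\ell-1\}$, with $\ell<t$. By induction, $Y_I(U)$ and $Y_I(W)$ contain the same two divisors
\[
Y^+=Y_{I\cup\{\ell\}}\quad(x_\ell=\xi^{q^\ell}),\qquad Y^-=Y_{I\cup\{-1\}}\quad(x_{-1}=\xi^{1/q}).
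\]
Their matroids are obtained by contracting $\ell$ and $-1$, respectively.

Suppose that $-1$ and $\ell$ lie in different components for both $Y_I(U)$ and $Y_I(W)$. Then the component of $-1$ and its variety can be read from $Y^+$, and the complementary factor can be read from $Y^-$. So the two varieties agree.

Otherwise, by symmetry, $-1$ and $\ell$ lie in a circuit of $M/I$. Then there is a set $B_0$ such that $B_0\cup\{-1\}$ and $B_0\cup\{\ell\}$ are both bases of $M/I$. The set $B_0$ is a basis for $Y^+$ and for $Y^-$, so $B_0\cup\{-1\}$ is also a basis for $Y_I(W)$. On each of the two varieties, $x_j$ is a constant or fractional linear function of $x_{-1}$ over the field $\kk(\xi,x_{B_0})$. The two functions agree at the rational point given by $Y^+$. They also agree at $x_{-1}=\xi^{1/q}$, which is a point of degree $q\ge2$. Their agreement is the vanishing of a binary form of degree at most two, so they are equal.
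\end{proof}

The next corollary is \cite[Theorem 2]{CMPe} without the hypothesis $q\ge n$. For linear sets already known to have a point of weight one, the bound on $|L_U|$ used in its proof is in \cite{DV,AS}.

\begin{cor}\label{cor:field}
Let $\F_{q^d}$ be the maximum field of linearity of $L_U$. Then $E(U)$ has $d$ components, $L_U=L_{U^+}$, and $U^+$ has a point of weight one over $\F_{q^d}$. In particular, if every point of $L_U$ has weight at least $w$, then $d\ge w$.
\end{cor}
\begin{proof}
Suppose $L_U=L_W$ with $W$ an $\F_{q^e}$-subspace. Then $Y(U)=Y(W)$ is a product over the cosets of $e\Z/n\Z$, so $e$ divides the number of components. Together with Proposition \ref{prop:comp}, this gives the first two assertions.

Put $Q=q^d$ and $m=\dim_{\F_Q}U^+$. We may assume $m>1$. Then $|L_U|>Q^{m-1}$ by Theorem \ref{thm:variety}. If all $\F_Q$-weights were at least two, we would have $|L_U|\le(Q^m-1)/(Q^2-1)<Q^{m-1}$. Finally, a point of weight one over $\F_Q$ has weight at most $d$ in $U$.
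\end{proof}

\section{Characterization of pairs}\label{sec:pairs}

No symmetry is assumed in this section. Except in Proposition \ref{prop:big}, all $V_i$ have dimension two. We write $\propto$ for equality up to a nonzero constant.

A pair is an {\it inversion} if $E^*$ has a basis $(z_v)$ such that, for a suitable choice of the common factor of the $\lambda_i$, the functions $1/z_v$ form a basis of $E'^*$.

\begin{lemma}\label{lem:inv}
In an inversion, each $\cA_i$ is spanned by two of the coordinates $z_v,z_w$, and $\lambda_i\propto1/(z_vz_w)$. Thus $M(E)$ is the cycle matroid of a graph on the vertices $v$, and non-parallel indices are not tied.
\end{lemma}
\begin{proof}
Let $l_1,l_2$ span $\cA_i$, and write $\lambda_il_1=\sum\alpha_v/z_v$ and $\lambda_il_2=\sum\beta_v/z_v$. Then $\sum(\alpha_vl_2-\beta_vl_1)/z_v=0$, so $z_v\in\cA_i$ whenever $(\alpha_v,\beta_v)\neq(0,0)$. Hence there are exactly two such vertices $v,w$. Then $\lambda_iz_vz_w\cA_i=\cA_i$, so $\lambda_iz_vz_w$ is constant.
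\end{proof}

\begin{lemma}\label{lem:cycle}
\begin{itemize}
\item[(i)] Suppose that $Y(E)$ has equation $\prod x_i=c\ne0$ in affine coordinates $x_i=b_i/a_i$, and $|N|\ge3$. Then the $a_i$ form a basis of $E^*$, and $b_i\propto a_{\tau(i)}$ for a cyclic permutation $\tau$ of $N$. A pair with permutations $\tau,\tau$ is trivial, and one with permutations $\tau,\tau^{-1}$ is an inversion.
\item[(ii)] Let $|N|=3$ and let $Y$ be a surface. If the three spaces $\cA_i$ have a common nonzero form, the pair is trivial. In any case it is trivial or an inversion.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Unique factorization in $\prod b_i=c\prod a_i$ gives a permutation $\tau$. Each of its cycles gives a relation among the corresponding $x_i$, so there is only one cycle. The $a_i$ span $E^*$, which has dimension $|N|$. If $E'$ also has permutation $\tau$, then $\lambda_i\propto\lambda_{\tau(i)}$. If it has permutation $\tau^{-1}$, then $\lambda_i\propto1/(a_ia_{\tau(i)})$.

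(ii) The $\cA_i$ are distinct planes in a three-dimensional space. If, for $E$ or for $E'$, they have no common form, then $Y$ is as in (i), and (i) applies to both. Otherwise there are common forms $z$ and $z'$. With denominator $z$, the surface $Y$ has a linear equation in $x_1,x_2,x_3$. So $(\infty,\infty)$ is the only value of $(x_i,x_j)$ with an infinite fibre. The same description holds for $z'$. Hence $z'\propto\lambda_iz$ for all $i$, and the pair is trivial.
\end{proof}

For any configuration put $\kappa(S)=\dim E_S-\dim E^S=\dim E_S+\dim E_{N\setminus S}-\dim E$. This function is symmetric and submodular. If $E$ is connected, Lemma \ref{lem:bir} gives $\kappa(S)\ge2$ for proper nonempty $S$. A {\it cut} is a set $S$ with $\kappa(S)=2$ and $2\le|S|\le|N|-2$. Let $E^\perp$ be the orthogonal space of $E$ for the form $\sum(a_ib'_i-a'_ib_i)$.

We need the following theorem of Loewy \cite{Lo}. Let $\mathsf A,\mathsf B$ be square matrices of order at least four over a field, with equal corresponding principal minors. Suppose that $\mathsf A$ is irreducible and that, for each partition of the indices into two sets of size at least two, one of the two off-diagonal blocks of $\mathsf A$ has rank at least two. Then $\mathsf B$ is diagonally similar to $\mathsf A$ or to $\mathsf A^T$.

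\begin{prop}\label{prop:loewy}
Let $(E,E')$ be a pair with $|N|\ge3$ whose variety is a hypersurface. Then $Y(E^\perp)=Y(E)$. If $E$ has no cut, one of the pairs $(E,E')$ and $(E^\perp,E')$ is trivial.
\end{prop}
\begin{proof}
Choose coordinates with $(\infty,\ldots,\infty)\notin Y$. Then $E$, $E^\perp$ and $E'$ are the graphs of matrices $\mathsf A$, $\mathsf A^T$ and $\mathsf B$, and $Y$ has the irreducible equation
\[
\det(\mathsf A-\mathrm{diag}(x_i))=\det(\mathsf B-\mathrm{diag}(x_i))=0.
\]
So $\mathsf A$ is irreducible and has the same principal minors as $\mathsf B$. Moreover $\kappa(S)$ is the sum of the ranks of the two off-diagonal blocks. Loewy's theorem now applies if $|N|\ge4$. For $|N|=3$ use the proof of Lemma \ref{lem:cycle}, noting that transposition inverts $\tau$.
\end{proof}

\begin{prop}\label{prop:big}
Let $(E,E')$ be a pair whose variety is a hypersurface, with $E^{\{i\}}=0$ for all $i$. Let $H\subseteq N$ have at least two elements and omit at most one index. If $\dim V_i\ge3$ for all $i\in H$, then two indices of $H$ are tied.
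\end{prop}
\begin{proof}
By Lemma \ref{lem:tied}(ii) we may assume $|N|\ge3$. Call $\{i,j,l\}$ {\it twisted} if restricting $x_i,x_j,x_l$ to general lines and fixing the other variables gives an inversion. By Lemmas \ref{lem:inv} and \ref{lem:cycle}, this happens exactly when $\mu_{ij}$, as a function of $x_{N\setminus\{i,j\}}$, depends on $x_l$. Let $G_i$ be the graph on $N\setminus\{i\}$ in which $j,l$ are adjacent if $\{i,j,l\}$ is twisted.

We claim that $G_i$ is disconnected for $i\in H$. Let $u$ be general. Since $\dim V_i\ge3$, there is $v\in E\setminus\la u\ra$ with $v_j=c_ju_j$ for all $j\ne i$. The $c_j$ are not all equal, because $E^{\{i\}}=0$. It suffices to show that $c_j=c_l$ when $j,l$ are adjacent.

Restrict $x_j,x_l$ to general lines through $u$ and fix all other variables except $x_i$. The resulting subspace $E_1$ of $E$ contains $u$ and $v$. On $E_1$, let $\alpha\in\cA_j$ vanish at the zero of $\mu_{il}$, which is a function of $x_j$. Let $\beta\in\cA_l$ vanish at the zero of $\mu_{ij}$, which is a function of $x_l$. Restricting $x_i$ to a general line through $u$ gives an inversion. By Lemma \ref{lem:inv}, both $\alpha$ and $\beta$ span $\cA_j\cap\cA_l$ in this inversion. These sections all contain $u$ and are dense in $E_1$, so $\alpha/\beta$ is constant on $E_1$. Hence $c_j=c_l$, proving the claim.

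Now choose $i\in H$ and a partition $N\setminus\{i\}=S_1\cup S_2$ into nonempty unions of components of $G_i$, with $S_1\subseteq H$ and $|S_1|$ minimal. Take $j\in S_1$. Let $Z_2$ be the component of $i$ in $G_j$, and let $Z_1$ be the rest of $G_j$. By minimality $Z_1\not\subseteq S_1$, so there is $l\in Z_1\cap S_2$. The function $\mu_{ij}$ depends only on the variables in $S_1\cap Z_2$. But $\mu_{ij}=\mu_{il}/\mu_{jl}$ also depends only on those in $S_2\cup Z_1$. These are disjoint subsets of $N\setminus\{i\}$, whose variables are independent. So $\mu_{ij}$ is constant.
\end{proof}

\begin{theorem}\label{thm:3conn}
If $M=M(E)$ is 3-connected and $|N|\ge4$, then every pair $(E,E')$ is trivial or an inversion.
\end{theorem}
\begin{proof}
We use induction on $|N|$ and (M1). Put $k=\dim E$. If the pair is trivial or an inversion on a connected spanning set of indices, then the whole pair is too, by Lemmas \ref{lem:bir} and \ref{lem:tied}(i). This settles the whirl $U_{2,4}$, by Lemma \ref{lem:cycle}. It also settles the case where $|N|\ge5$ and some $M\backslash e$ is 3-connected.

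{\bf A.} {\it Wheels and whirls of rank at least three.} The spokes $s_1,\ldots,s_{k-1}$ form a basis, and there are circuits $\{s_i,r_i,s_{i+1}\}$, with subscripts read cyclically. So $\cA_{s_i}\cap\cA_{s_{i+1}}$ has dimension one. If two consecutive intersections were different, some $\cA_{s_i}$ would lie in the sum of the others. That sum has dimension at most $k-1$, which is impossible. So the $\cA_{s_i}$ have a common form $z$. Likewise the $\cA'_{s_i}$ have a common form, which we normalize to be $1/z$.

Then $\lambda_{s_i}=1/(zy_i)$ with $y_i\in\cA_{s_i}$. By Lemma \ref{lem:tied}(ii), $y_{i+1}/y_i$ is a function of $x_{r_i}$. Since $r_i$ is parallel to no spoke, it cannot happen that exactly one of $y_i,y_{i+1}$ is proportional to $z$. If all $y_i\propto z$, the pair is trivial. If none is, then $z,y_1,\ldots,y_{k-1}$ is a basis of $E^*$ whose reciprocals span $E'^*$.

We may now assume that $M/e$ is 3-connected and $|N|\ge5$. Fixing $x_e=t$ gives a hyperplane $E_t=\ker a_t$, with $a_t\in\cA_e$. By induction, either this minor is trivial for infinitely many $t$, or it is an inversion with the same labelled graph $G$ for infinitely many $t$.

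{\bf B.} {\it The minors are trivial.} Then $\mu_{ij}$ is a function of $x_e$ for all $i,j\ne e$. Suppose that the pair is not trivial. Since $M\backslash e$ is connected and spanning, one of its circuits $C$ contains two untied indices $i,j$. By Lemma \ref{lem:tied}(ii), $e$ lies in the closure of $C\setminus\{i,j\}$. Take $l\ne e$ in the resulting circuit through $e$. It is untied to one of $i,j$, say $i$, so $e$ also lies in the closure of $C\setminus\{i,l\}$. Thus $(C\setminus\{i\})\cup\{e\}$ contains two circuits, although $C\setminus\{i\}$ is independent. This is a contradiction.

{\bf C.} {\it The minors are inversions.} The graph $G$ is 3-connected and has $k-1$ vertices. Let $z_v^t$ be the coordinates on $E_t$, and let $N_v$ be the edge set of $G-v$. Call $v$ {\it good} if $e$ lies in the closure of $N_v$ in $M$.

At most one vertex is not good. Indeed, if $v\neq w$ are not good, then $\rho(N_v)=\rho(N_w)=k-3$ and $\rho(N_v\cap N_w)\ge k-4$. So $N_v\cup N_w$ does not span, and its complement contains a cocircuit of size at most two.

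Let $v$ be good. Then $N_v\cup\{e\}$ is connected of rank $k-2$. So $\cA_{N_v\cup\{e\}}$ is a hyperplane of $E^*$, consisting of the forms whose restriction to $E_t$ does not involve $z_v^t$. The same holds for $E'$. For an edge $i=vw$, write
\[
\cA_i\cap\cA_{N_v\cup\{e\}}=\la\alpha_i\ra,\qquad \cA'_i\cap\cA'_{N_v\cup\{e\}}=\la\lambda_i\beta_i\ra,\qquad \alpha_i,\beta_i\in\cA_i.
\]
These forms do not depend on $t$. By Lemma \ref{lem:inv} they restrict to multiples of $z_w^t$ and $z_v^t$, respectively.

If $\beta_i,\beta_j$ were independent for two edges at $v$, their span would contain every $a_t$ and so equal $\cA_e$. This contradicts $\beta_i\notin\cA_{N_v\cup\{e\}}$. So the $\beta_i$ at $v$ are proportional to one form $z_v$. Symmetrically, the $\lambda_i\alpha_i$ at $v$ are proportional to one form $z'_v$.

If $i=vw$ has two good ends, then $\alpha_i\propto z_w$, and hence $z_vz'_v\propto\lambda_iz_vz_w\propto z_wz'_w$. The good vertices induce a connected graph, so we may normalize to get $z'_v\propto1/z_v$ for all of them. Every edge $i$ has a good end $v$, and then
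\[
\cA_i=\la z_v,\alpha_i\ra,\qquad\cA'_i=\la1/z_v,1/\alpha_i\ra.
\]
Thus $E^*$ is spanned by pairwise non-proportional forms whose reciprocals span $E'^*$. These reciprocals have distinct poles, so they are linearly independent. Hence there are exactly $k$ of them, and the pair is an inversion.
\end{proof}

\section{Reduction to switchings}\label{sec:switch}

A switching preserves $Y(U)$, by Proposition \ref{prop:switch} and Theorem \ref{thm:variety}. The inductive step for Theorem \ref{thm:main} is the following.

\begin{prop}\label{prop:step}
Let $n>1$, and let $U,W$ be connected with $Y(U)=Y(W)$. Suppose that no two indices of the pair $(E,E')=(E(U),E(W))$ are tied. Then some switching turns $U$ into a subspace $U^\sharp$ such that two indices of $(E(U^\sharp),E')$ are tied.
\end{prop}
\begin{proof}
We may assume that $U$, and hence $W$, spans $V$. Let $A$ be the largest $K$-subspace of $U$. Then $Y(E'+E(A))=Y(E')$, so $A\subseteq W$ by Lemma \ref{lem:bir}. By symmetry $A$ is also the largest $K$-subspace of $W$. Passing to $V/A$ preserves connectedness and the $\mu_{ij}$, and switchings lift from $V/A$ to $V$. So we assume $A=0$, that is, $E^{\{i\}}=0$ for all $i$.

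{\bf A.} {\it A matroid and its tree.} Let $\mathcal N$ be the annihilator of $T_u$ for general $u$. Its projection to a single index has dimension
\[
c=\rho(\{0\})+\rho(N\setminus\{0\})-\rho(N)\ge1.
\]

If $c=1$, let $M$ be the matroid on $N$ whose circuits are the minimal supports of the nonzero vectors of $\mathcal N$. Then $\rho(S)$ equals $(r-1)|S|$ minus the nullity of $S$ in $M$. So $M$ and $E$ have the same connected sets, and $M=M(E)$ if $r=2$.

If $c\ge2$, then $r\ge3$. Replace each index $i$ by a {\it block} of $r+1$ indices, given by general two-dimensional subspaces of $\cA_i$. Let $M$ be the matroid of this new pair. It is connected, and a block consists of $r+1$ general vectors in a space of dimension $r-1$.

No 2-separation of this matroid splits a block. For otherwise one side $S$ contains exactly one element $p$ of the block, and $p$ is spanned by the other side. If $S\setminus\{p\}$ spans $p$, then by generality it spans the whole block. If not, moving $p$ to the other side disconnects $M$. Both are impossible.

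In both cases $\Z/n\Z$ acts on $M$, and hence on the tree of (M2). The nodes containing elements of $M$ form one orbit and include the leaves. So the node $M_0$ containing $0$ consists of the indices, or blocks, of a subgroup $H$, together with one basepoint if $H\ne N$. We have $H\ne\{0\}$, because a leaf has at least two elements of $M$, and a leaf consisting of one block and a basepoint would give $c=1$.

{\bf B.} {\it The node $M_0$ is not a circuit.} If $c=1$, then $N\setminus\{0\}$ is connected by (M2). Lemma \ref{lem:bir} gives $\dim E^{\{0\}}=r-2$, so $r=2$. Thus, for either value of $c$, $M$ is the matroid of a pair with two-dimensional spaces $V_i$. The node $M_0$ is not a cocircuit, since parallel indices are tied by Lemma \ref{lem:tied}(i). So it is 3-connected with at least four elements.

Realize $M_0$ as a minor of the pair. The set $H$ is connected, so for $h\in H\setminus\{0\}$ the nonconstant function $\mu_{0h}$ is a function on $Y(E_H)$. The minor projects onto this variety. So the minor is not trivial, and by Theorem \ref{thm:3conn} it is an inversion, with a 3-connected graph $G$. The indices in a block are tied and not parallel, so Lemma \ref{lem:inv} excludes $c\ge2$.

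If $H\ne N$, then by (M3) the group $H$ acts on $G$, fixing one edge and permuting the others transitively. But some of those edges meet the fixed edge and some do not. Hence $H=N$, and $\sigma$ permutes the $\la z_v\ra$, giving an action on $G$ that is regular on edges.

If this abelian group were transitive on vertices, it would be regular on them. Then $G$ would have as many vertices as edges, which is impossible. So there are two vertex orbits, of sizes $a$ and $b$, and the edge $i$ joins $i\bmod a$ to $i\bmod b$. Since $G$ is simple and connected, $n=ab$ and $\gcd(a,b)=1$.

By Hilbert's Theorem 90, the two coordinates spanning $\cA_0$ can be scaled to be fixed by $\sigma^a$ and $\sigma^b$, respectively. They are then coordinates on $V$ in which $U\subseteq\F_{q^a}\times\F_{q^b}$. Equality holds because $\dim U=a+b$. The switching (S3) gives the same inversion as $W$, so $(E(U^\sharp),E')$ is trivial.

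{\bf C.} {\it The node $M_0$ is a circuit: reduction to a hypersurface.} If $H=N$, then $Y$ is a hypersurface, and we put $N_0=N$ and $(\hE,\hE')=(E,E')$.

Otherwise $R=N\setminus H$ is connected by (M2), and $M/R$ is a circuit. By Lemma \ref{lem:bir}, fixing $x_R$ gives the configuration $E^H+\la u_H\ra$ on $H$, whose variety is a connected hypersurface. Its determinantal equation $\Phi_u$ is linear in $u\in E$. Define $\Phi'$ for $E'$ in the same way. As $\Phi'_{\varphi(u)}\propto\Phi_u$ for general $u$, the two linear maps have the same image $Q$. Also $\dim Q\ge2$, because $Y$ is not a product. Put $N_0=H\cup\{\omega\}$, $V_\omega=Q$ and
\[
\hE=\{(u_H,\Phi_u):u\in E\},
\]
and define $\hE'$ likewise. Both have the connected hypersurface $\{(x_H,\Phi):\Phi(x_H)=0\}$ as their variety.

Lemma \ref{lem:bir} gives $\dim\hE^H=|H|(r-1)-1=\dim E^H$. Hence $\hE_S=E_S$ and $\hE^S=E^S$ for $S\subseteq H$. No nonzero vector of $\hE$ is supported on one index. The functions $\mu_{ij}$ with $i,j\in H$ are unchanged, and the maps $\sigma^h$, $h\in H$, act on the construction and fix $\omega$.

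In both cases Proposition \ref{prop:big} gives $r=2$, and Lemma \ref{lem:tied}(ii) gives $|N_0|\ge3$. The proper subsets of $N_0$ have independent variables. So for nonempty $S\subseteq H$ with $S\ne N_0$,
\begin{equation}\label{eq:dims}
\dim E_S\ge|S|+1,\qquad\dim E^S\le|S|-1,
\end{equation}
and $\kappa(S)=2$ exactly when both are equalities.

Let $X\subseteq H$ satisfy $\kappa(X)=2$, and let $j\in N_0\setminus X$. Write $\hE[j]$ for the minor on $X\cup\{j\}$ obtained by fixing the other variables and, if $j=\omega$, restricting $x_\omega$ to a general line. It contains $E^X$ and projects isomorphically onto $E_X$. So, up to identifying $V_j$ with $E_X/E^X$, it is the configuration
\[
\tE=\{(u,u+E^X):u\in E_X\},
\]
which does not depend on $j$. We denote the last variable of $\tE$ by $y$.

{\bf D.} {\it The smallest cut.} Suppose first that $\hE$ has a cut. Let $X$ be a cut of least size among those contained in $H$. If $H=N$, then $|X|\le n/2$. Suppose that a translate $X'\ne X$ under $H$ meets $X$. Then $X\cup X'\ne N_0$, so symmetry and submodularity give $\kappa(X\cap X')=\kappa(X\setminus X')=2$. By minimality both sets are singletons. So, after a translation, either $X$ is a subgroup, or $X=\{0,h\}$ with $2h\neq0$.

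Consider the second case. For $i\in\la h\ra$ let $z_i$ span $\cA_{i-h}\cap\cA_i$. If $z_0\propto z_h$, the three spaces of forms of $\hE[-h]$ have a common form. The same then holds for every $\hE[j]$. By Lemma \ref{lem:cycle}(ii), $\mu_{0h}$ depends on no $x_j$, contrary to the hypothesis.

So $\cA_i=\la z_i,z_{i+h}\ra$ for all $i\in\la h\ra$. The relation $\prod z_{i+h}/z_i=1$ forces $\la h\ra=N_0=N$. Scale $z_0$ to be fixed by $\sigma^n$, and take its conjugates as the $z_i$. In the coordinates $z_0,z_h$ we have $U=\{(x,x^{q^h}):x\in K\}$, and $Y$ has equation $\prod x_i=1$. The cyclic permutation of $E'$ given by Lemma \ref{lem:cycle}(i) commutes with the shift. So it is $i\mapsto i+s$ with $\gcd(s,n)=1$, and (S2) makes the pair trivial.

Next suppose that $\hE$ has no cut. If $H=N$, then $(E^\perp,E')$ is trivial by Proposition \ref{prop:loewy}. Since $E^\perp=E(U^\perp)$, we finish with (S1) for $F_0=\F_q$.

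If $H\ne N$, we claim that $\dim Q=2$. Let $\hE_\ell$ be the minor given by a general two-dimensional subspace $\ell$ of $Q$. For nonempty $S\subsetneq H$, (\ref{eq:dims}) gives
\[
\dim(E^H)_S=\dim E^H-\dim E^{H\setminus S}\ge|S|.
\]
The space $(\hE_\ell)_S$ is obtained from $(E^H)_S$ by adding two general vectors of $E_S$. So it has dimension $|S|+1$ only if $E_S$ does. Hence $\hE_\ell$ has no cut.

Two general points of $Y(\hE)$ lie over a general $\ell$, so the pair $(\hE_\ell,\hE'_\ell)$ is not trivial. By Proposition \ref{prop:loewy}, $\hE'_\ell=\delta_\ell\hE_\ell^\perp$ with $\delta_\ell$ diagonal. Fixing $x_\omega$ at a general $\Phi\in\ell$ gives configurations on $H$ with $E'_\Phi=\delta_\ell E_\Phi^\perp$. These are connected, so only scalar diagonal maps preserve them. Hence $\Phi$ determines the restriction of $\delta_\ell$ to $H$ up to a scalar. Two general elements of $Q$ span a general $\ell$, so this restriction can be taken to be a fixed map $\delta$. Now $E'^H=\delta\bigl((\hE_\ell)_H\bigr)^\perp$ shows that $(\hE_\ell)_H$ does not depend on $\ell$. Thus $\dim Q=2$ and $\kappa(H)=2$. In this case we put $X=H$.

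{\bf E.} {\it The switching {\rm(S1)}.} We are left with a subgroup $X\subseteq H$, $\{0\}\ne X\ne N$, such that $\kappa(X)=2$ and $\tE$ has no cut. Let $F_0$ be the fixed field of $X$ in $K$. Let $C$ be the largest $F_0$-subspace of $U$, and $D$ the $F_0$-span of $U$. By (\ref{eq:dims}) they have dimensions $|X|-1$ and $|X|+1$. Also $C\subsetneq U\subsetneq D$, because $U$ is connected.

Apply (S1), put $E^\sharp=E(U^\sharp)$, and form $\hE^\sharp$ as in C. We have $E^\sharp_X=(E^X)^\perp=(\hE[j]^\perp)_X$. So $(\hE^\sharp[j],\hE[j]^\perp)$ is trivial, by Lemma \ref{lem:tied}(i). Let $J$ be the set of $j\in N_0\setminus X$ for which $(\hE[j],\hE'[j])$ is trivial. Let $J^\sharp$ be the set of those for which $(\hE^\sharp[j],\hE'[j])$ is trivial. By Proposition \ref{prop:loewy}, $J\cup J^\sharp=N_0\setminus X$. Both sets are invariant under $X$.

For distinct $a,b\in X$ write $\mu_{ab}=\psi_{ab}\nu_{ab}$, where $\psi_{ab}$ belongs to the pair $(E,E^\sharp)$ and $\nu_{ab}$ to $(E^\sharp,E')$. Regard them as functions of $x_{N_0\setminus\{a,b\}}$. If $j\in J$, then $\mu_{ab}$ depends neither on $x_j$ nor on the variables in $X$. The same holds for $\nu_{ab}$ if $j\in J^\sharp$. So $J\ne N_0\setminus X$, and if $J^\sharp=N_0\setminus X$ then $\nu_{ab}$ is constant and we are done.

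It remains to exclude the existence of $j\in J^\sharp\setminus J$ and $j'\in J\setminus J^\sharp$. In that case no $\psi_{ab}$ depends on the variables in $X$. Being a function on $Y(\tE)$, it is a function of $y$ alone. Some $\psi_{ab}$ is not constant, since $J\ne J^\sharp$. It has degree one in $y$, by Lemmas \ref{lem:inv} and \ref{lem:cycle}(ii).

Fix the variables outside $X\cup\{j,j'\}$, and restrict $x_\omega$ to a general line if $\omega\in\{j,j'\}$. Then
\[
\psi_{ab}(y)=\mu_{ab}(x_j)/\nu_{ab}(x_{j'}),
\]
and all three functions have degree one. So Lemma \ref{lem:cycle}(i) applies to the configuration $\Delta$ that $\hE$ induces on the three variables $y,x_j,x_{j'}$. The spaces of forms of $y$ and $x_j$ share a form, which vanishes at a zero or pole $p$ of $\psi_{ab}(y)$. There are only two possibilities for $p$, so it does not depend on the general choices made.

The indices $j,j'$ lie in different orbits of $X$. If $j\ne\omega$, the coset $X+j$ also has $\kappa=2$. Once its other variables are fixed, the forms of $x_j$ are those of the quotient $E_{X+j}/E^{X+j}$. Thus $\Delta$ depends only on the orbit of $j$, and likewise only on the orbit of $j'$. It follows that $p$ is fixed by $\sigma^h$ for all $h\in X$.

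Since $\psi_{0,h+h'}=\psi_{0h}\,\sigma^h(\psi_{0h'})$, the map $h\mapsto\mathrm{ord}_p\,\psi_{0h}$ is a homomorphism from the finite group $X$ to $\Z$. So it is zero, and $\mathrm{ord}_p\,\psi_{ab}=0$. This contradicts the choice of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (i) and (ii) hold, then $L_W=L_{W^+}=L_{U^+}=L_U$ by Proposition \ref{prop:switch} and Corollary \ref{cor:field}. Conversely, let $L_U=L_W$. Corollary \ref{cor:field} and Proposition \ref{prop:comp} give (i), and show that $U^+,W^+$ are connected over $\F_{q^d}$. By Theorem \ref{thm:variety} they have the same variety.

It therefore suffices to prove that connected subspaces $U,W$ with $Y(U)=Y(W)$ differ by scalar multiplications and switchings. We use induction on $n$, with $V$ arbitrary. For $n=1$ we have $U=W$.

Let $n>1$. By Proposition \ref{prop:step} we may assume that two indices are tied. The classes of tied indices are then the cosets of $e\Z/n\Z$ for a proper divisor $e$ of $n$. We have $\sigma(\mu_{ij})=\mu_{i+1,j+1}$. So the constant $\mu_{0e}$ lies in $K$, and its norm to $\F_{q^e}$ is $\mu_{0e}\mu_{e,2e}\cdots\mu_{n-e,0}=1$. By Hilbert's Theorem 90, after multiplying $U$ by a scalar we have $\lambda_{i+e}=\lambda_i$ for all $i$.

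Then $U$ and $W$ have the same $\F_{q^e}$-span $V'$. Grouping the indices by cosets gives the configurations of $U$ and $W$ in the $\F_{q^e}$-space $V'$, and these have the same variety. This variety is connected, since a splitting of it would split $Y(U)$. By induction, $U$ and $W$ differ by scalar multiplications and switchings in $V'$. These are also scalar multiplications and switchings in $V$.
\end{proof}

In many cases no switching is possible. Recall that $U$ is {\it scattered} if all points of $L_U$ have weight one.

\begin{cor}\label{cor:rigid}
Let $n>1$, and let $U$ have rank $k$, with $|L_U|>1$. Suppose that $k$ is less than the smallest prime divisor of $n$, or that $U$ is scattered and $k\nmid n$. Then $L_W=L_U$ if and only if $W=cU$ for some $c\in K^*$.
\end{cor}
\begin{proof}
Suppose $d>1$, and let $m=\dim_{\F_{q^d}}U^+\ge2$. Then $k\ge d(m-1)+1>d$ and $|L_U|\le(q^{dm}-1)/(q^d-1)<\theta_k$. This contradicts either hypothesis, so $d=1$.

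Every switching requires a rank at least equal to some prime divisor of $n$, which settles the first case. If a scattered subspace admits a switching, then $A=0$, (S3) does not occur, and $F_0=\F_q$ in (S1). So its rank is $[F:\F_q]$, which divides $n$. In both cases no scalar multiple of $U$ admits a switching.
\end{proof}

\section{Projective equivalence of splashes}\label{sec:splash}

Let $\pi_0$ be a $q$-subgeometry of $\PG(k-1,q^n)$, and let $l_\infty=\PG(\Lambda)$ be a line lying in no extended hyperplane of $\pi_0$. The hyperplanes of $\pi_0$ are given by a $k$-dimensional $\F_q$-space of linear forms, unique up to a factor in $K^*$. Restriction to $\Lambda$ maps this space injectively onto a subspace $U(\pi_0)$ of $\Lambda^*$. Identify a point of $\PG(\Lambda^*)$ with its kernel on $l_\infty$. Then $S(\pi_0,l_\infty)=L_{U(\pi_0)}$, which is the correspondence of \cite[Theorem 3.1]{LZ}.

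\begin{theorem}\label{thm:splash}
Let $\pi_0,\pi_1$ be $q$-subgeometries of two projective spaces over $K$, of any dimensions, each having a splash on a common line $l_\infty$. Then $S(\pi_0,l_\infty)=S(\pi_1,l_\infty)$ if and only if $U(\pi_0)$ and $U(\pi_1)$ satisfy (i) and (ii) of Theorem \ref{thm:main}. The two subspaces are scalar multiples of each other if and only if a projectivity between the two spaces fixes $l_\infty$ pointwise and maps $\pi_0$ to $\pi_1$.
\end{theorem}
\begin{proof}
The first assertion is Theorem \ref{thm:main}. If the subspaces are proportional, rescale so that they are equal. This gives an $\F_q$-isomorphism between the two spaces of forms that commutes with restriction to $\Lambda$. The transpose of its $K$-linear extension gives the required projectivity. The converse follows by reversing the argument.
\end{proof}

The conclusion of the next corollary was proved for tangent splashes in \cite[Section 5]{LZ}.

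\begin{cor}
Let $\pi_0,\pi_1$ be $q$-subgeometries of $\PG(k-1,q^n)$, $n>1$, with splashes on $l_\infty$. Suppose that $k$ is less than the smallest prime divisor of $n$, or that $U(\pi_0)$ is scattered and $k\nmid n$. Then the two splashes are equivalent under $\mathrm{P\Gamma L}(2,q^n)$ if and only if a collineation stabilizes $l_\infty$ and maps $\pi_0$ to $\pi_1$. The same holds with $\mathrm{PGL}(2,q^n)$ and projectivities.
\end{cor}
\begin{proof}
Extend an equivalence of the splashes to the whole space and apply it to $\pi_0$. The splashes are now equal, so Corollary \ref{cor:rigid} and Theorem \ref{thm:splash} apply. The converse is clear.
\end{proof}

\begin{remark}
For prime $n$ the corollary covers every $k<n$, and by \cite{CZ} it fails for $k=n\ge5$. For composite $n$, uniqueness up to scalars can fail below rank $n$. For instance, $\F_{q^2}\times\F_{q^3}$ and $\F_{q^3}\times\F_{q^2}$ define the same linear set of rank five in $\PG(1,q^6)$, with maximum field of linearity $\F_q$. The point $\la(1,0)\ra$ has weight two in the first and three in the second. So, in contrast with maximum rank \cite{Pe}, the weight of a point is not determined by the point set.
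\end{remark}

\end{document}
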